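# Far-Apart Spanning Trees and Matroid Bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hanaka, Kobayashi, Kurita and Otachi showed how to find $k$ matroid bases maximizing the sum of their pairwise distances in polynomial time. Such a solution may contain identical bases. We find, in polynomial time, an exactly optimal solution in which every pairwise distance is close to the average, provided that the average is somewhat larger than $\log k$. We also give a deterministic polynomial-time $1/2$-approximation for maximizing the minimum pairwise distance, for all matroids and all $k$. The best previous polynomial-time ratio was $1/6$, by a randomized algorithm. For fixed $k$ we obtain an efficient approximation scheme.

## 1. Introduction

Let $M$ be a matroid on an $n$-element set $E$, given by an independence oracle, and let $k\ge2$. Polynomial time means time polynomial in $n$ and $k$. The distance between two bases is $d(A,B)=|A\setminus B|$, half their Hamming distance. Maximizing over $k$-tuples of bases, with repetition allowed, put
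$$
\bar d=\max\ \binom k2^{-1}\sum_{i<j}d(B_i,B_j),\qquad \mathrm{OPT}=\max\ \min_{i<j}d(B_i,B_j).
$$
Clearly $\mathrm{OPT}\le\bar d$. Spanning trees are the graphic case. Minimum spanning trees are also covered, since they too are the bases of a matroid.

### Previous results

The main theorem of Hanaka, Kobayashi, Kurita and Otachi [1] says that a tuple attaining $\bar d$ can be found in polynomial time. It was extended to weighted distances in [2]. These results give no guarantee for individual pairs, a weakness of the sum objective noted in [3]. For example, in a path with every edge doubled and for even $k$, taking $k/2$ copies of each of two disjoint spanning trees attains $\bar d$.

Fomin, Golovach, Panolan, Philip and Saurabh [4] find $k$ bases at pairwise distance at least $d$, if they exist, in time $2^{O(dk^2\log(kd))}n^{O(1)}$.

The best approximation algorithms for $\mathrm{OPT}$ are due to Goswami, Livanos, Manurangsi, Merino, Park and Srinivasan [5]. They are randomized and achieve:

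- ratio $1/6$ in polynomial time;
- ratio $1/2-\varepsilon$ in time $n^{O(\varepsilon^{-2}\log k)}$, and in polynomial time when $\bar d=\Omega(\varepsilon^{-2}\log k)$;
- ratio $1/2$ in polynomial time when the basis exchange graph is vertex-transitive;
- ratio $1/4$ in polynomial time for graphs of bounded arboricity.

### New results

Our first theorem strengthens the main theorem of [1].

**Theorem 1.** A deterministic polynomial-time algorithm finds bases $B_1,\dots,B_k$ that maximize the sum of pairwise distances exactly and satisfy
$$
|d(B_i,B_j)-\bar d\,|=O\!\left(\bar d^{\,3/4}(\log k)^{1/4}\log^{1/2}(\bar d+2)\right)\qquad\text{for all } i\ne j .
$$

So when $\bar d/\log^2(\bar d+2)\gg\log k$, one tuple is both optimal for the sum and $(1-o(1))$-optimal for the minimum. This condition is necessary up to the factor $\log^2(\bar d+2)$, because a doubled path of length less than $\log_2k$ has fewer than $k$ spanning trees.

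Our second theorem has no such condition. It matches or improves each of the four guarantees above.

**Theorem 2.** For every matroid and every $k$, a deterministic polynomial-time algorithm finds $k$ bases at pairwise distance at least $\mathrm{OPT}/2$.

**Corollary 3.** There is an absolute constant $C$ such that, for $0<\varepsilon<1$, a $(1-\varepsilon)$-approximation of $\mathrm{OPT}$ can be found

- in polynomial time if $\bar d\ge C(\varepsilon^{-2}\log k+\varepsilon^{-5})$, and
- in time $2^{\mathrm{poly}(k/\varepsilon)}n^{O(1)}$ on every instance.

**Proposition 4.** For $k=3$ we have $\mathrm{OPT}=\lfloor\bar d\rfloor$, and a triple optimal for both objectives can be found in polynomial time.

### Methods and credit

Proposition 4 is a short consequence of the equitability theorem of Akrami, Liu, Raj and Végh [6]. That theorem and its weighted version [7] balance one weight function among bases, and [6] also treats two sets. Theorem 1 must balance many quantities at once. Its main new ingredient is Lemma 7, which produces an improving exchange involving few elements.

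We also use region growing in digraphs [8], swap rounding [9] with concave pessimistic estimators [10], and analogues of the Plotkin, Singleton and Gilbert–Varshamov arguments from coding theory. The greedy step in Theorem 2 refines the packing argument behind farthest-point insertion [11]. Treating large and small diameter separately follows [5].

## 2. Standard facts

Write $r$ for the rank function, $M^*$ for the dual, and $P(M)$ for the base polytope. A set $S$ is *tight* for $x\in P(M)$ if $x(S)=r(S)$. For (F1)–(F3) see [12, Chapters 39–42].

**(F1)** Let $I$ be a common base of matroids $M_1,M_2$. For $a\in I$ and $b\notin I$, draw an arc $a\to b$ if $I-a+b$ is a base of $M_1$, and an arc $b\to a$ if it is a base of $M_2$. Suppose some directed cycle has positive weight under vertex weights $g$. Then weighted matroid intersection finds, in polynomial time, a common base $I'$ with $g(I\triangle I')>0$.

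**(F2)** A matroid has $t$ disjoint bases if and only if $|E\setminus U|\ge t(r(E)-r(U))$ for all $U\subseteq E$. They can be found in polynomial time.

**(F3)** A rational point of $P(M)$ can be written as a convex combination of bases in polynomial time. For distinct bases $A,B$ there are $a\in A\setminus B$ and $b\in B\setminus A$ such that $A-a+b$ and $B-b+a$ are bases.

**(F4)** (Fujishige [13].) The point $x\in P(M)$ of minimum Euclidean norm is rational, and every set $\{e:x_e\le t\}$ is tight for it. It is computable in polynomial time by submodular function minimization.

## 3. Short improving exchanges

Fix bases $A,B$ and put $V=A\triangle B$. An *exchange* is a set $Z\subseteq V$ such that $A\triangle Z$ and $B\triangle Z$ are bases. By contracting $A\cap B$ and restricting to $V$, we may assume in this section that $A$ and $B$ partition the ground set $V$.

Define a digraph $G$ on $V$. For $a\in A$ and $b\in B$, it has the arc $a\to b$ if $A-a+b$ is a base, and the arc $b\to a$ if $B-b+a$ is a base. By considering fundamental circuits, we see that every element is spanned by its in-neighbours.

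**Lemma 5.** Let $g:V\to[-\omega,\omega]$ and $F\subseteq V$. If $G-F$ has no directed cycle of positive weight, then $g(V)\le2\omega|F|$.

*Proof.* For $v\notin F$, let $\pi(v)$ be the maximum weight of a walk in $G-F$ ending at $v$, not counting its last vertex. This is finite, and $\pi(u)+g(u)\le\pi(v)$ for every arc $u\to v$ of $G-F$. For real $t$ put
$$
I_t=\{v\notin F:\pi(v)\le t\},\qquad J_t=\{v\notin F:\pi(v)+g(v)\le t\},
$$
$$
U_t=(A\cap J_t)\cup(B\cap I_t),\qquad U'_t=(A\cap I_t)\cup(B\cap J_t).
$$
Then $U_t\subseteq U'_{t+\omega}$ and $U'_t\subseteq U_{t+\omega}$.

Let $F_A=F\cap A$ and define
$$h_A(U)=r(U)+|F_A|-r(U\cup F_A).$$
By submodularity, $h_A$ is nondecreasing under inclusion, and its values lie in $[0,|F_A|]$. Define $F_B$ and $h_B$ in the same way.

All in-neighbours of $B\cap I_t$ lie in the independent set $(A\cap J_t)\cup F_A$. Hence
$$r(U_t\cup F_A)=|A\cap J_t|+|F_A|.$$
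Since $B$ is independent, $r(U_t\cup F_B)\ge|B\cap I_t|+|F_B|$. Therefore
$$|B\cap I_t|-|A\cap J_t|\le h_A(U_t)-h_B(U_t).$$
Symmetrically, $|A\cap I_t|-|B\cap J_t|\le h_B(U'_t)-h_A(U'_t)$. Adding these and using monotonicity gives
$$
|I_t|-|J_t|\le\big[h_A(U'_{t+\omega})-h_A(U'_t)\big]+\big[h_B(U_{t+\omega})-h_B(U_t)\big].
$$

Integrate over $t\in\mathbb R$. The left side gives $g(V\setminus F)$. Every nondecreasing function $\varphi:\mathbb R\to[0,c]$ satisfies $\int(\varphi(t+\omega)-\varphi(t))\,dt\le c\omega$, so the right side gives at most $\omega|F|$. Finally, $g(F)\le\omega|F|$. ∎

The next lemma is standard region growing.

**Lemma 6.** Let $N\ge\max(2,|V|)$, $\lambda=\log_2N$ and $0<\tau\le1$. There is $F\subseteq V$ with $|F|\le\tau\lambda N$ such that every strong component of $G-F$ has diameter at most $3\lambda/\tau$.

*Proof.* Start with $F=\emptyset$. Suppose a strong component has breadth-first layers $\Lambda_0,\dots,\Lambda_s$ from some vertex, with $s>3\lambda/\tau$. We claim that some $0<i<s$ satisfies
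$$|\Lambda_i|\le\tau\min(|\Lambda_{<i}|,|\Lambda_{>i}|).$$

Suppose not, and let $h=\lfloor s/2\rfloor>\lambda/\tau$. If $|\Lambda_{<h}|\le|\Lambda_{>h}|$, then each of $\Lambda_1,\dots,\Lambda_h$ enlarges the union of the preceding layers by a factor greater than $1+\tau$. Otherwise the same holds for $\Lambda_{s-1},\dots,\Lambda_h$, reading backwards. In both cases the component has at least $(1+\tau)^h\ge2^{\tau h}>N$ vertices, a contradiction.

Add such a layer $\Lambda_i$ to $F$, charge $\tau$ to each vertex on the smaller side, and repeat. No arc goes from $\Lambda_{<i}$ to $\Lambda_{>i}$, so the component of a charged vertex at least halves in size. Each vertex is therefore charged at most $\lambda$ times. ∎

**Lemma 7.** Let $N\ge\max(2,|V|)$, $\lambda=\log_2N$ and $0<\varepsilon\le1$. Suppose that $|w|\le1$ on $V$ and $w(A)-w(B)\ge\varepsilon N$. Then there is an exchange $Z$ with
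$$
|Z|\le150\lambda^2/\varepsilon^2\qquad\text{and}\qquad w(Z\cap A)-w(Z\cap B)>\varepsilon|Z|/4 .
$$
For rational data it can be found in polynomial time.

*Proof.* Put $g=w$ on $A$ and $g=-w$ on $B$. Apply Lemma 6 with $\tau=\varepsilon/(7\lambda)$. This gives $|F|\le\varepsilon N/7$ and strong components of diameter at most $R=21\lambda^2/\varepsilon$.

The weights $g-\varepsilon/2$ have absolute value at most $3/2$, and their total is at least $\varepsilon N/2>3|F|$. By Lemma 5, $G-F$ has a cycle that is positive for these weights. On this cycle, the weights $g'=g-\varepsilon/4$ have mean greater than $\varepsilon/4$.

Let $\ell=\lceil5R/\varepsilon\rceil$. If the cycle has more than $\ell$ vertices, then by averaging some $\ell$ consecutive vertices have $g'$-weight greater than $5R/4$. Close this path by a return path of length at most $R$ in its strong component. Since $g'\ge-5/4$, the resulting closed walk is $g'$-positive. In either case, $G$ has a $g'$-positive closed walk of length at most $\ell+R\le150\lambda^2/\varepsilon^2$.

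Dynamic programming finds a $g'$-positive closed walk with the fewest arcs. It is a simple cycle; let $K$ be its vertex set. Apply (F1) to the common base $A\cap K$ of
$$(M/(A\setminus K))|K\qquad\text{and}\qquad\big((M/(B\setminus K))|K\big)^*.$$
The digraph in (F1) is $G[K]$. We obtain an exchange $Z\subseteq K$ with $g'(Z)>0$. ∎

## 4. Balancing an optimal tuple

### Proof of Theorem 1

We may assume $k\ge3$ and $\bar d>0$. For any bases $A,B$, taking $\lfloor k/2\rfloor$ copies of $A$ and $\lceil k/2\rceil$ copies of $B$ shows that $d(A,B)\le2\bar d$. So $N=\lceil4\bar d\rceil$ bounds every $|A\triangle B|$, and $N\ge2$.

Put $\lambda=\log_2N$ and $\varepsilon_0=(300\lambda^2\ln k/N)^{1/4}$, and choose a rational $\varepsilon\in[\varepsilon_0,2\varepsilon_0]$. It suffices to achieve deviation at most $64\varepsilon N$. This is automatic if $\varepsilon>1$, so assume $\varepsilon\le1$. Choose $\eta$ with
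$$\frac{\ln k}{4\varepsilon N}\le\eta\le\frac{\ln k}{2\varepsilon N}.$$
With $L=150\lambda^2/\varepsilon^2$, these choices give $\eta L\le\varepsilon/4$.

Start from a tuple attaining $\bar d$, computed by [1]. Let $m(e)$ be the number of its bases containing $e$. An exchange between two bases preserves $m$. It therefore preserves optimality, because
$$\sum_{i<j}|B_i\triangle B_j|=\sum_e m(e)(k-m(e)).$$

**The potential.** For distinct $i,j\in[k]$ put
$$
u_{ij}=d(B_i,B_j)-\bar d,\qquad u_{i0}=\frac2{k-1}\sum_{l\in[k]\setminus\{i\}}u_{il}.
$$
Note that $\sum_iu_{i0}=0$. Define
$$
z_{il}=\eta u_{il},\qquad s_{il}=\sinh z_{il},\qquad T=\max|z_{il}|,\qquad\Phi=\sum_{0\le l<i\le k}\cosh z_{il}.
$$
The algorithm stops when every $|u_{il}|$ is at most $64\varepsilon N$. Suppose it has not stopped. Then $T>16\ln k$, and we show how to decrease $\Phi$.

**Choosing two bases.** For $1\le i<j\le k$, with $l$ ranging over $\{0,\dots,k\}\setminus\{i,j\}$, define
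$$
Q_{ij}=\sum_l(s_{jl}-s_{il})(z_{jl}-z_{il}),\qquad W_{ij}=\sum_l(\cosh z_{il}+\cosh z_{jl}).
$$
For sequences of length $t$ we have the identity
$$\sum_{i<j}(\alpha_i-\alpha_j)(\beta_i-\beta_j)=t\sum_i\alpha_i(\beta_i-\bar\beta),$$
where $\bar\beta$ is the mean of $\beta$. Applying it for each fixed $l$ gives
$$
\begin{aligned}
\sum_{i<j}Q_{ij}&=(k-1)\sum_{1\le l<i\le k}s_{il}\Big(2z_{il}-\frac{z_{i0}+z_{l0}}2\Big)+k\sum_is_{i0}z_{i0}\\
&\ge(k-1)\sum_{0\le l<i\le k}|s_{il}|\,(2|z_{il}|-T).
\end{aligned}
$$

For $0\le t\le T$ we have
$$(2t-T)\sinh t\ge\tfrac T2\cosh t-Te^{3T/4}.$$
Indeed, if $t\ge3T/4$, the left side is at least $\frac T2(\cosh t-1)$. Otherwise the left side is at least $-\frac T2e^{3T/4}$, and the right side is at most that number.

The sum has at most $k^2$ terms. Also $e^{T/4}\ge k^4\ge8k^2$, so $k^2e^{3T/4}\le e^T/8\le\Phi/4$. Hence
$$\sum_{i<j}Q_{ij}\ge(k-1)T\Phi/4.$$
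Counting occurrences of each term gives $\sum_{i<j}W_{ij}\le2(k-1)\Phi$. So some pair satisfies $Q_{ij}-TW_{ij}/16\ge T\Phi/(4k)$. Write $Q,W$ for its values. Since $Q\le2TW$, we obtain
$$Q\ge W\ln k,\qquad W\ge\Phi/(8k).\tag{1}$$

**The exchange.** Let $a_l=\mathbf 1_{B_l}$ for $l\ge1$, and let $a_0=2m/(k-1)$. These vectors take values in $[0,2]$ on $B_i\triangle B_j$. For $l\ne i,j$,
$$u_{il}=\kappa_l-a_l(B_i),\qquad u_{jl}=\kappa_l-a_l(B_j),$$
where the constants $\kappa_l$ are unaffected by exchanges. For $l=0$ this follows from $\sum_hd(B_i,B_h)=k\,r(E)-m(B_i)$.

Set
$$w=\frac1{2W}\sum_{l\ne i,j}(s_{jl}-s_{il})\,a_l.$$
Then $|w|\le1$ on $B_i\triangle B_j$. By (1), $w(B_i)-w(B_j)=Q/(2\eta W)\ge\varepsilon N$. Perform the exchange $Z$ given by Lemma 7 for $B_i$ and $B_j$.

Let $v_l=a_l(Z\cap B_i)-a_l(Z\cap B_j)$. Half of $Z$ lies in each base, so $|v_l|\le|Z|\le L$. For $l\ne i,j$, the exchange adds $\eta v_l$ to $z_{il}$ and subtracts it from $z_{jl}$. All other terms of $\Phi$ are unchanged.

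For $|h|\le1$ we have $\cosh(z+h)\le\cosh z+h\sinh z+h^2\cosh z$. So the change in $\Phi$ is at most
$$
\begin{aligned}
-2\eta W\big(w(Z\cap B_i)-w(Z\cap B_j)\big)+\eta^2|Z|^2W
&\le-\eta W|Z|\,(\varepsilon/2-\eta L)\\
&\le-\frac{\eta\varepsilon W}4\le-\frac{\Phi}{128kN}.
\end{aligned}
$$

**Running time.** Always $1\le\Phi\le k^2e^N$, so there are $O(kN(N+\log k))$ exchanges.

Each $k(k-1)u_{il}$ is an integer. Choose $\eta$ in its permitted interval so that $e^{\eta/(k(k-1))}$ is a rational of polynomial size. Then $\Phi$, $W$ and $w$ are rational and of polynomial size. The algorithm tries all pairs, and selects one with $W\ge\Phi/(8k)$ and $w(B_i)-w(B_j)\ge\varepsilon N$. These are the only consequences of (1) that we used. ∎

### Proof of Proposition 4

The equitability theorem [6] says the following. Suppose the ground set of a matroid is a disjoint union of $k$ bases, and let $S$ be any subset. Then one can find in polynomial time a partition into $k$ bases whose intersections with $S$ differ in size by at most one.

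Take a triple attaining $\bar d$, with multiplicities $m$. Replace each element $e$ by $m(e)$ parallel copies, and let $S$ consist of the copies of elements with $m(e)=2$. The theorem gives a triple with the same multiplicities in which the numbers $m(B_i)$ differ by at most one. Here we use that elements of multiplicity three lie in all three bases.

Hence the three sums $\sum_jd(B_i,B_j)=3r(E)-m(B_i)$ differ by at most one. Each distance equals $3\bar d$ minus one of these sums. So the distances differ by at most one, and their minimum is $\lfloor\bar d\rfloor$. This is optimal because $\mathrm{OPT}\le\bar d$. ∎

## 5. Rounding the minimum-norm point

Remove all loops and coloops, which changes no distance, and assume $E\ne\emptyset$. Let $x$ be the point in (F4). Tightness of its level sets implies $0<x_e<1$ for all $e$. Put
$$
H=\{e:x_e>1/2\},\qquad y_e=\min(x_e,1-x_e),\qquad M'=M|(E\setminus H)\ \oplus\ M^*|H .
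$$
The definition of $M'$ gives two facts.

- If $B$ is a base of $M$, then $B\triangle H$ is independent in $M'$.
- If $X$ is a base of $M'$, then $X\triangle H$ is a base of $M$. This map preserves distances.

The complement of a set tight for $x$ is tight for $\mathbf 1-x\in P(M^*)$. Thus $y\in P(M')$, and every set $E_\theta=\{e:y_e\le\theta\}$ is tight for $y$. Let $b(\theta)=y(E_\theta)$ be its rank in $M'$, and let $D=y(E)$ be the rank of $M'$.

Define $p_1\le\dots\le p_D$ by requiring that, for every $\theta$, exactly $b(\theta)$ of these numbers are at most $\theta$. An independent set of $M'$ has at most $b(\theta)$ elements in $E_\theta$. Therefore
$$
\text{the }j\text{-th smallest }y\text{-value in an independent set of }M'\text{ is at least }p_j.\tag{2}
$$
Call a base of $M'$ *canonical* if it lies on the minimal face of $P(M')$ containing $y$. Every $E_\theta$ is tight for such a base, so its $y$-values are exactly $p_1,\dots,p_D$.

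Let $\nu=\sum_jp_j=\sum_ey_e^2\le D/2$, and let
$$\mu=D-\nu=\sum_ex_e(1-x_e)\ge D/2.$$
If $k$ bases of $M$ have mean incidence vector $\xi$, their average distance is $\frac k{k-1}(r(E)-\|\xi\|^2)$. Since $\|\xi\|\ge\|x\|$, and since $|B\triangle H|\le D$ for every base $B$, we get
$$\mathrm{OPT}\le\bar d\le\min\Big(D,\ \frac k{k-1}\,\mu\Big).\tag{3}$$

**Lemma 8** (derandomized swap rounding [9, 10]). Let $z$ be a rational point of a matroid base polytope. Let $f$ be a multilinear polynomial with nonnegative coefficients that can be evaluated in polynomial time. One can find in polynomial time a base $X$ on the minimal face containing $z$ with $f(\mathbf 1_X)\le f(z)$.

*Proof.* Write $z$ as a convex combination of bases with positive coefficients. Take two distinct bases $A,B$ in it, and elements $a,b$ as in (F3). Replacing $A$ by $A-a+b$, or $B$ by $B-b+a$, moves $z$ in opposite directions along $\mathbf 1_b-\mathbf 1_a$.

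Both new points lie on the minimal face, since $z$ is strictly between them. The function $f$ is concave on this line, so one of the two moves does not increase it. Repeat until $A=B$, merge the two terms, and continue until one base remains. ∎

**Lemma 9.** If $0<\varepsilon\le1$ is rational and $D\ge16\varepsilon^{-2}\ln k$, one can find in polynomial time $k$ bases at pairwise distance at least $(1-\varepsilon)(1-1/k)\bar d$.

*Proof.* Let $\gamma=\varepsilon/2$. Choose canonical bases $X_1,X_2,\dots$ in turn, each time applying Lemma 8 to $y$ and
$$f(z)=\sum_i\prod_{e\in X_i}(1+\gamma z_e),$$
where the sum is over the bases already chosen. The new base $X$ satisfies $(1+\gamma)^{|X\cap X_i|}\le ke^{\gamma\nu}$. Using $\ln(1+\gamma)\ge\gamma/(1+\gamma)$, we get
$$
|X\cap X_i|\le\nu+\gamma D/2+2\gamma^{-1}\ln k\le\nu+\varepsilon D/2 .
$$
So $d(X,X_i)\ge(1-\varepsilon)\mu$. Map the bases back to $M$ and apply (3). ∎

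**Proof of Corollary 3.** Suppose $\bar d\ge C(\varepsilon^{-2}\log k+\varepsilon^{-5})$. If $k\ge2/\varepsilon$, apply Lemma 9 with $\varepsilon/2$, recalling that $D\ge\bar d$. If $k<2/\varepsilon$, the relative error in Theorem 1 is
$$O\Big(\big(\log(2/\varepsilon)\log^2(\bar d+2)/\bar d\,\big)^{1/4}\Big),$$
which is at most $\varepsilon$ for large enough $C$.

For smaller $\bar d$, run the exact algorithm of [4] for each target distance $d\le\bar d$. ∎

## 6. The 1/2-approximation

**Lemma 10.** Let $\rho\ge0$ be an integer with $2\rho+1\le D$. There is a deterministic algorithm running in time $2^{O(D)}\mathrm{poly}(n,k)$ that finds $k$ bases at pairwise distance greater than $\rho$ whenever $\mathrm{OPT}\ge2\rho+1$.

**Proof of Theorem 2 from Lemma 10.** The case $k=2$ is solved exactly by [1]. If $k\ge3$ and $D\ge256\ln k$, then Lemma 9 with $\varepsilon=1/4$ gives distance at least $\bar d/2$.

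Otherwise $2^{O(D)}=k^{O(1)}$. Run Lemma 10 for every admissible $\rho$ and keep the best tuple, or return any tuple if all runs fail. If $\mathrm{OPT}\ge1$, then $\rho=\lceil\mathrm{OPT}/2\rceil-1$ is admissible by (3), and it gives distance at least $\lceil\mathrm{OPT}/2\rceil$. ∎

### Proof of Lemma 10

If $\rho=0$, search the connected basis exchange graph until $k$ distinct bases are found. Now let $\rho\ge1$.

Put $\Pi_j=p_jp_{j+1}\cdots p_D$, with $\Pi_{D+1}=1$. Let $\sigma_s$ denote the elementary symmetric polynomial of degree $s$, which can be evaluated in polynomial time. Define the *mass* of a set $U\subseteq E$ as $\prod_{e\in U}y_e$. The total mass of all subsets of $E$ is
$$\prod_e(1+y_e)\le e^D.\tag{4}$$

**Step 1: when rounding alone suffices.** Suppose $k2^D\Pi_{\rho+1}\le1$. Given fewer than $k$ canonical bases $X_i$, let $f(z)=\sum_i\sigma_{D-\rho}(z|_{X_i})$. Then $f(y)\le(k-1)2^D\Pi_{\rho+1}<1$. Lemma 8 gives a canonical base $X$ with
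$$\sum_i\binom{|X\cap X_i|}{D-\rho}<1.$$
Thus $d(X,X_i)>\rho$ for all $i$. Repeating this produces $k$ bases.

From now on, assume
$$k2^D\Pi_{\rho+1}>1.\tag{5}$$

**Step 2: cores and tails.** We build each base from a core, which we can enumerate, and a tail, which we choose by rounding. Set
$$
q=2^{\lceil D/\rho\rceil}\ge8,\qquad\theta=q^{-9},\qquad b=b(\theta),\qquad b'=b(q^{-5}).
$$
Let $Z=E_\theta$, $Z^-=Z\setminus H$ and $Z^+=Z\cap H$. A *core* is a base $S$ of $(M/Z^-)\setminus Z^+$. A *tail* is a base $Y$ of $M'|Z$; it has $b$ elements.

The set
$$B(S,Y)=(Y\cap Z^-)\cup S\cup(Z^+\setminus Y)$$
is a union of bases of $M|Z^-$, $(M/Z^-)\setminus Z^+$ and $M/(E\setminus Z^+)$. It is therefore a base of $M$. Moreover,
$$d\big(B(S,Y),B(S',Y')\big)=d(S,S')+b-|Y\cap Y'|.\tag{6}$$

Write $\hat S=S\triangle(H\setminus Z)$. The set $\hat S\cup Y=B(S,Y)\triangle H$ is independent in $M'$, and $Y$ consists of its $b$ elements of smallest $y$-value. Consequently
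$$|\hat S|\le D,\qquad|\hat S\cap E_{q^{-5}}|\le b'-b.\tag{7}$$
By (2), the mass of $\hat S$ is at least $\Pi_{b+1}$. Since $p_j>\theta$ for $j>b$, we have $\Pi_{b+1}\ge\theta^\rho\,\Pi_{\rho+1}$. By (4) and (5), the number of cores is at most
$$k(2e)^D\theta^{-\rho}=2^{O(D)}k.$$
We list all of them by searching their exchange graph.

For $U\subseteq Z$ we have
$$b-r_{M'}(U)\le y(Z\setminus U)\le\theta|Z\setminus U|.$$
By (F2), we can find $1/\theta$ pairwise disjoint tails; they are all empty if $b=0$. Split them into two equal groups and average each group. This gives points $z^1,z^2\in P(M'|Z)$ with disjoint supports and all entries at most $2\theta$.

**Step 3: consequences of a good solution.** Suppose $B_1,\dots,B_k$ have pairwise distances at least $2\rho+1$. These bases are used only in the analysis.

*Claim A.* $b'<3\rho/2$.

From each set $B_i\triangle H$, delete the $2\rho$ elements of smallest $y$-value, or all elements if there are fewer. The remaining sets are distinct, since $|B_i\triangle B_j|>4\rho$. By (2), each has mass at least $\Pi_{2\rho+1}$. So $k\Pi_{2\rho+1}\le e^D$ by (4), and (5) gives
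$$p_{\rho+1}\cdots p_{2\rho}>(2e)^{-D}.$$
If $b'\ge3\rho/2$, then at least $\rho/2$ of these factors are at most $q^{-5}$. The product is then at most $2^{-5D/2}<(2e)^{-D}$, a contradiction.

*Claim B.* There are cores $S_1,\dots,S_k$ at pairwise distance at least $2\rho+1-b$.

Fix a base $B$ and let $J=B\setminus Z^+$. Let $I$ be a maximal subset of $B\setminus Z$ that is independent in $M/Z^-$. Then $|I|\ge|J|-r(Z^-)$. Extend $I$ to a core $S$. Since $I\subseteq J\cap S$,
$$
\begin{aligned}
|B\triangle(S\cup Z^+)|&\le|Z^+\setminus B|+|J|+|S|-2|I|\\
&\le|Z^+\setminus B|-|J|+|S|+2r(Z^-)\\
&=|Z^+|-r(E)+r(E\setminus Z^+)+r(Z^-)=b .
\end{aligned}
$$
The last equality is the dual rank formula, since $b=r_{M^*}(Z^+)+r(Z^-)$. Applying this to each $B_i$ gives $|S_i\triangle S_j|\ge|B_i\triangle B_j|-2b$, which proves the claim.

**Step 4: a packing inequality.** For cores $S,A$, put $s(S,A)=d(S,A)+b-\rho$. By (6), two bases with these cores are at distance greater than $\rho$ exactly when their tails share fewer than $s(S,A)$ elements. Writing $s=s(S,A)$, define the cost
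$$
c(S,A)=\begin{cases}1&\text{if }s\le0,\\ 1/2&\text{if }0<s\le b/2,\\ (8\theta)^s&\text{if }b/2<s\le b,\\ 0&\text{if }s>b.\end{cases}
$$

*Claim C.* Every core $A$ satisfies $\sum_{i=1}^kc(S_i,A)\le1$.

Let $s_i=s(S_i,A)$. Claim B and the triangle inequality give $s_i+s_j\ge b+1$ for $i\ne j$. If some $s_i\le0$, all other costs are zero and we are done. Otherwise at most one index has $s_i\le b/2$. It remains to show that the indices with $b/2<s_i\le b$ contribute at most $1/2$.

Fix an integer $s$ in this range and let $t=2s-b$, so that $1\le t\le s$. For each $i$ with $s_i=s$, let $U_i=S_i\triangle A=\hat S_i\triangle\hat A$. Then $|U_i|=2(s-b+\rho)$. For two such indices, Claim B gives
$$|U_i\cap U_j|=|U_i|-d(S_i,S_j)\le t-1.$$

Let $\Omega=\hat A\cup\{e:y_e>q^{-5}\}$. Since $y(E)=D$, we have $|\Omega|\le2Dq^5$. By (7) and Claim A,
$$|U_i\cap\Omega|\ge|U_i|-(b'-b)=t+2\rho-b'>t+\rho/2.$$
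So each $U_i\cap\Omega$ has at least $(\rho/(2t))^t$ subsets of size $t$, and no such subset belongs to two indices. The set $\Omega$ has at most $(e|\Omega|/t)^t$ subsets of size $t$. The number of indices with $s_i=s$ is therefore at most
$$
(2e|\Omega|/\rho)^t\le\big(4e(D/\rho)q^5\big)^t\le q^{7t}\le q^{7s}.
$$
Here we used $4e\log_2q\le q^2$ for $q\ge8$. Summing over $s$, the total contribution is at most $\sum_{s\ge1}(8/q^2)^s\le1/7$. This proves the claim.

**Step 5: the greedy construction.** We maintain bases $B(A_1,Y_1),\dots,B(A_h,Y_h)$ at pairwise distance greater than $\rho$. Each tail $Y_j$ lies in the support of $z^1$ or in the support of $z^2$.

Suppose $h<k$. By Claim C,
$$\sum_{i=1}^k\sum_{j=1}^hc(S_i,A_j)\le h<k.$$
So some core $S$ satisfies $\sum_jc(S,A_j)<1$. We find one by scanning the list of cores. If there is none, then $\mathrm{OPT}<2\rho+1$ and the algorithm reports failure.

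Put $t_j=s(S,A_j)$. Since the total cost is less than $1$, every $t_j$ is positive, and at most one index has $t_j\le b/2$. If that index exists, choose $a\in\{1,2\}$ so that the support of $z^a$ is disjoint from its tail. Otherwise take $a=1$. Let
$$f(z)=\sum_{j:\ b/2<t_j\le b}\sigma_{t_j}(z|_{Y_j}).$$
At $z^a$, the $j$-th term is at most $2^b(2\theta)^{t_j}\le(8\theta)^{t_j}=c(S,A_j)$. Hence $f(z^a)<1$. Lemma 8 gives a tail $Y$ with $f(\mathbf 1_Y)=0$, because $f$ is integer-valued on incidence vectors. This tail lies on the minimal face containing $z^a$, so it lies in the support of $z^a$.

Now $|Y\cap Y_j|<t_j$ for every $j$:

- if $t_j\le b/2$, the two tails are disjoint;
- if $b/2<t_j\le b$, this follows from $f(\mathbf 1_Y)=0$;
- if $t_j>b$, it follows from $|Y|=b$.

By (6), the base $B(S,Y)$ is at distance greater than $\rho$ from all previous bases. Each of the $k$ rounds takes time polynomial in $n$, $k$ and the number of cores. The bound on that number in Step 2 does not depend on $\mathrm{OPT}$. This proves Lemma 10. ∎

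## 7. What remains open

We do not determine the complexity of computing $\mathrm{OPT}$ exactly for $k\ge4$. The exponent $3/4$ in Theorem 1 may not be optimal, and the polynomial in Theorem 2 has large degree in $k$.

We also do not prove that the ratio $1/2$ is best possible. Any larger ratio would decide whether $\mathrm{OPT}\ge2$. For uniform matroids, this would already decide whether a Steiner system $S(t,t+1,n)$ exists, in time polynomial in its size.

## References

1. T. Hanaka, Y. Kobayashi, K. Kurita, Y. Otachi. Finding diverse trees, paths, and more. AAAI 2021. arXiv:2009.03687.
2. T. Hanaka, Y. Kobayashi, K. Kurita, S. W. Lee, Y. Otachi. Computing diverse shortest paths efficiently: a theoretical and experimental study. AAAI 2022.
3. J. Baste, L. Jaffke, T. Masařík, G. Philip, G. Rote. FPT algorithms for diverse collections of hitting sets. *Algorithms* 12 (2019).
4. F. V. Fomin, P. A. Golovach, F. Panolan, G. Philip, S. Saurabh. Diverse collections in matroids and graphs. *Mathematical Programming* (2024). arXiv:2101.04633.
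5. M. Goswami, V. Livanos, P. Manurangsi, A. Merino, G. Park, A. Srinivasan. The power of sampling for finding far-apart bases in matroids. arXiv:2611.27934 (2026).
6. H. Akrami, S. Liu, R. Raj, L. A. Végh. Matroids are equitable. *Combinatorica* 46 (2026). arXiv:2507.12100.
7. K. Bérczi, S. Liu, V. Reis, J. Tarnawski. Weighted equitability and matroid-constrained discrepancy. arXiv:2608.13983 (2026).
8. T. Leighton, S. Rao. Multicommodity max-flow min-cut theorems and their use in designing approximation algorithms. *Journal of the ACM* 46 (1999).
9. C. Chekuri, J. Vondrák, R. Zenklusen. Dependent randomized rounding via exchange properties of combinatorial structures. FOCS 2010.
10. N. J. A. Harvey, N. Olver. Pipage rounding, pessimistic estimators and matrix concentration. SODA 2014.
11. T. F. Gonzalez. Clustering to minimize the maximum intercluster distance. *Theoretical Computer Science* 38 (1985).
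12. A. Schrijver. *Combinatorial Optimization: Polyhedra and Efficiency*. Springer, 2003.
13. S. Fujishige. Lexicographically optimal base of a polymatroid with respect to a weight vector. *Mathematics of Operations Research* 5 (1980).
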